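\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{subsection}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\def\bC{{\mathbb{C}}}
\def\bP{{\mathbb{P}}}
\def\bQ{{\mathbb{Q}}}
\def\cO{{\mathcal{O}}}
\def\cI{{\mathcal{I}}}
\def\cH{{\mathcal{H}}}
\def\cS{{\mathcal{S}}}
\def\cT{{\mathcal{T}}}
\def\fm{{\mathfrak{m}}}
\def\reg{{\mathrm{reg}}}

\title[Algebraic cores and weighted projective spaces]{Algebraic cores of postcritically finite endomorphisms and quotients of weighted projective spaces}
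\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sun and Zhao attached to each periodic point of a postcritically finite endomorphism of $\bP^N$ a periodic subvariety, its algebraic core, and showed that it is rationally connected. We prove that the normalization of a core is the quotient of a weighted projective space by a finite group, and that its dynamics lifts to a postcritically finite endomorphism of that space. In particular, every core is the image of a projective space under a finite morphism, hence is unirational. The geometric statement holds for transversely superattracting subvarieties of arbitrary endomorphisms, and in that class every such quotient occurs.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $f$ be an endomorphism of the complex projective space $\bP^N$ of degree at least two. It is \emph{postcritically finite}, or \emph{PCF}, if the critical values of all its iterates lie in one hypersurface. Suppose that this is the case, and let $p$ be a periodic point with $r$ nonzero multipliers, counted with multiplicity. Sun and Zhao~\cite{SZ} proved that $p$ lies on a canonical periodic irreducible subvariety $W$ of dimension $r$, the \emph{algebraic core} of $p$. It is smooth at $p$, and an iterate of $f$ induces an automorphism of the germ $(W,p)$. Cores are the main tool in their proof that the Fatou set of $f$ is a union of superattracting basins.

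Their theorem on cores gives one piece of global geometric information: $W$ is rationally connected \cite[Thm.~7.3.1]{SZ}. For curves in the plane this goes back to Bonifant--Dabija~\cite{BD}. They also construct a core which is not stably rational \cite[\S7.2]{SZ}, and they ask for finer restrictions on the geometry of cores as a step towards classifying PCF maps. The subsequent papers of Le~\cite{Le} and Dupuy--Levy--Tucker--Wang~\cite{DLTW} treat multipliers and postcritical finiteness on periodic subvarieties. To our knowledge it was not known whether cores are unirational. We describe them up to normalization.

For positive integers $w=(w_0,\ldots,w_r)$, let $\bC^*$ act on $\bC^{r+1}$ with weights $w$, and let $\bP(w)$ be the associated weighted projective space. We call a finite subgroup $G\subset\GL_{r+1}(\bC)$ \emph{$w$-admissible} if it commutes with this action. It then acts on $\bP(w)$.

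\begin{mainthm}\label{main:core}
Let $f:\bP^N\to\bP^N$ be a PCF endomorphism of degree at least two. Let $W$ be an algebraic core of dimension $r\geq1$, and let $X$ be its normalization. There are weights $w$ and a $w$-admissible finite group $G$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item \textup{(Proposition~\ref{prop:cone})} The normalization of the affine cone over $W$ is $\bC^{r+1}/G$, and
\[
X\simeq\bP(w)/G.
\]
\item \textup{(Proposition~\ref{prop:lift})} If an iterate of $f$ preserves $W$, then the induced endomorphism of $X$ lifts to $\bP(w)$. The lift is given by a finite weighted homogeneous polynomial self-map of $\bC^{r+1}$ which is PCF.
\item \textup{(Proposition~\ref{prop:consequences})} There is a finite surjective morphism $\bP^r\to W$. In particular $W$ is unirational. The variety $X$ is a $\bQ$-factorial Fano variety with quotient singularities and with the rational cohomology of $\bP^r$. If $X$ is smooth, then $X\simeq\bP^r$.
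\end{enumerate}
\end{mainthm}

By the example of Sun and Zhao, ``unirational'' cannot be replaced by ``stably rational'', and $G$ cannot always be taken abelian.

Parts (i) and (iii) use only one property of cores. We say that an irreducible subvariety $W\subset\bP^N$ is \emph{transversely superattracting} for an endomorphism $F$ of degree at least two if $F(W)=W$ and $F^*\cI_W\subset\cI_W^2$ at the generic point of $W$. For these subvarieties the description is exact.

\begin{mainthm}\label{main:converse}
For a normal projective variety $X$ of dimension $r\geq1$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $X$ is the normalization of a transversely superattracting subvariety of an endomorphism of a projective space.
\item $X\simeq\bP(w)/G$ for some weights $w$ and some $w$-admissible finite group $G$.
\end{enumerate}
If \textup{(b)} holds with $G$ abelian, then $X$ is isomorphic to the algebraic core of a fixed point of a PCF endomorphism.
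\end{mainthm}

We do not determine which quotients by nonabelian groups are realized by PCF maps.

The proof is a study of the vertex of the cone over $W$. Let us say that a normal affine variety $Y$ satisfies \emph{condition \textup{(D)}} if there exist a finite surjective morphism $g:Y'\to Y$ from a normal variety, functions $x_0,\ldots,x_s\in\cO(Y')$, and derivations $D_0,\ldots,D_s:\cO(Y)\to\cO(Y')$ such that
\begin{equation}\label{eq:D}
d(g^*h)=\sum_{i=0}^s D_i(h)\,dx_i\qquad\text{for every }h\in\cO(Y).
\end{equation}
Here $\cO(Y')$ is an $\cO(Y)$-module through $g^*$, and \eqref{eq:D} is an identity of rational forms on $Y'$. Thus the differential of $g$ is required to factor through a trivial bundle.

\begin{mainthm}\label{main:criterion}
Let $Y$ satisfy condition \textup{(D)}. Every point of $Y$ has an \'etale neighborhood which is the quotient of a smooth variety by a finite group, the quotient map being \'etale over the regular locus.
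\end{mainthm}

Condition (D) is automatic if $Y'$ is smooth. In that case Theorem~\ref{main:criterion} is a conjecture of Gurjar and Koll\'ar \cite[\S2.24]{Kollar}, which was recently proved by Z.~Xu~\cite{Xu} and in~\cite{Local}. The latter paper also characterizes the normal images of projective spaces. We claim no novelty for that case, and parts of our argument may overlap with those works. Their theorem does not apply to the cone over a core. The covers supplied by the dynamics are the iterates of the cone map, and the only preimage of the vertex is the vertex. For us the existence of a smooth cover is a conclusion.

We use the derivations $D_i$ to enlarge the cotangent bundle of $Y_\reg$ to an affine symplectic variety $M\to Y$. Equation~\eqref{eq:D} forces the fibers of $M\to Y$ to be isotropic, hence of dimension at most $\dim Y$. We can then choose $\dim Y$ symmetric tensors without common zero, and they reduce the structure group of the tangent bundle to a finite group. Several ideas here come from elsewhere. The factorization of the differential, in codimension one, appears in the proof of \cite[Thm.~7.3.1]{SZ}; we give a different proof. Affine closures of cotangent bundles are studied as symplectic varieties by Fu--Liu, see~\cite{FL}. The dimension bound is modeled on Matsushita's equidimensionality theorem~\cite{Matsushita}. The last step is a local analogue of a result of Fujiwara~\cite{Fujiwara} on semiample vector bundles.

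Section~\ref{sec:prep} states the results that we quote. Section~\ref{sec:derivations} establishes condition (D) for the normalized cone, and Section~\ref{sec:cotangent} proves Theorem~\ref{main:criterion}. Theorem~\ref{main:core} is deduced in Section~\ref{sec:structure}. The examples needed for Theorem~\ref{main:converse} are built in Section~\ref{sec:examples}.

\section{Preparation}\label{sec:prep}

\subsection{Notations and terminology}
Varieties are irreducible and defined over $\bC$. An open subset is \emph{big} if its complement has codimension at least two. A \emph{resolution} is a projective birational morphism from a smooth variety.

Let $Y$ be a normal affine variety of dimension $n$, with coordinate ring $R$. We set
\[
\cT(Y):=\cO(T^*Y_\reg)=\bigoplus_{m\geq0}H^0(Y_\reg,\Sym^mT_{Y_\reg}).
\]
The first two graded pieces of this ring are $R$ and $\Der(R)$. They generate the function field of $T^*Y_\reg$. We write $\theta$ for the Liouville form of $T^*Y_\reg$ and $\omega=d\theta$ for its symplectic form. We regard both as rational forms on any birational model of $T^*Y_\reg$.

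\subsection{Results from the literature}

\begin{thm}[{Sun--Zhao \cite[Thm.~5.1.1 and Lem.~2.3.2]{SZ}}]\label{thm:SZ}
Let $W$ be an algebraic core of a PCF endomorphism $f$, with normalization $X$.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item Some iterate $F$ of $f$ satisfies $F(W)=W$ and $F^*\cI_W\subset\cI_W^2$.
\item Let $g_X:X\to X$ be induced by an iterate of $f$ preserving $W$. There is a proper algebraic subset of $X$, containing $\Sing X$, over whose complement all iterates of $g_X$ are \'etale.
\end{enumerate}
\end{thm}

\begin{thm}[{Birkar--Cascini--Hacon--McKernan \cite[Thm.~1.2]{BCHM}}]\label{thm:BCHM}
Let $Z\to\Spec B$ be a resolution of an affine variety. Then $\bigoplus_{j\geq0}H^0(Z,jK_Z)$ is a finitely generated $B$-algebra. Its $\Proj$, the canonical model $Z^c$, is a normal variety birational to $Z$, with the same canonical ring and with $K_{Z^c}$ relatively ample. Every prime divisor of $Z^c$ is the birational transform of a prime divisor of $Z$.
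\end{thm}

A normal variety $M$ is \emph{symplectic} if $M_\reg$ carries a symplectic form which extends to a regular $2$-form on a resolution. The functions on $M$ then carry a Poisson bracket.

\begin{thm}[{Kaledin \cite[Thm.~2.3]{Kaledin}}]\label{thm:Kaledin}
A symplectic variety is a finite disjoint union of smooth locally closed subvarieties, its \emph{leaves}, such that the Hamiltonian vector fields are tangent to each leaf and the induced Poisson structure on each leaf is nondegenerate.
\end{thm}

We will also use that every vector field on a normal variety lifts to its canonical resolution; see \cite[\S2.3]{Kaledin} or \cite[Cor.~4.7]{GKK}.

\begin{thm}[Luna~\cite{Luna}]\label{thm:Luna}
Let a reductive group $\Gamma$ act on an affine variety $\cH$, with quotient $Q=\Spec\cO(\cH)^\Gamma$. Let $h\in\cH$ have closed orbit and finite stabilizer $G$. There is a $G$-stable locally closed affine subset $\cS\ni h$ such that $\cS/G\to Q$ is \'etale and $\cH\times_Q(\cS/G)\simeq\Gamma\times^G\cS$ equivariantly.
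\end{thm}

\section{Transverse superattraction and derivations}\label{sec:derivations}

Let $W\subset\bP^N$ be transversely superattracting for $F$. We also write $F=(F_0,\ldots,F_N)$ for a homogeneous lift to $\bC^{N+1}$, with coordinates $x_0,\ldots,x_N$. Let $V$ be the cone over $W$, let $Y=\Spec R$ be its normalization, and let $K=\bC(V)$. The map $F$ induces a finite surjective morphism $g:Y\to Y$.

\subsection{Differentiating in the ambient directions}
Let $(\cO_V^{\rm amb},\fm)$ be the local ring of $\bC^{N+1}$ at the generic point of $V$. Its residue field is $K$. By hypothesis $F^*\fm\subset\fm^2$, so $(F^j)^*\fm\subset\fm^k$, where $j\geq1$ and $k=2^j$. For $0\leq i\leq N$, consider the Taylor homomorphism
\[
\cO_V^{\rm amb}\to K[t]/(t^k),\qquad
a\mapsto\sum_{l<k}\frac{t^l}{l!}\,\frac{\partial^l(a\circ F^j)}{\partial x_i^l}\Big|_V .
\]
It vanishes on $\fm$. Hence it defines a ring homomorphism
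\[
\gamma_i^{(j)}:K\to K[t]/(t^k),\qquad
\gamma_i^{(j)}(h)=(g^j)^*h+D_i^{(j)}(h)\,t+\cdots,
\]
which sends $\bC[V]$ into $R[t]/(t^k)$. The coefficient $D_i^{(j)}:K\to K$ is a derivation, the target being a $K$-module through $(g^j)^*$. By the chain rule,
\begin{equation}\label{eq:chain}
d\bigl((g^j)^*h\bigr)=\sum_iD_i^{(j)}(h)\,dx_i,\qquad
D_i^{(j+1)}(h)=D_i^{(1)}\bigl((g^j)^*h\bigr).
\end{equation}

\subsection{Removing the poles}
For $h\in R$, the function $D_i^{(j)}(h)$ may have poles, because $V$ need not be normal. They disappear after iteration.

\begin{prop}\label{prop:D}
For all large $j$ we have $D_i^{(j+1)}(R)\subset R$ for every $i$. In particular $Y$ satisfies condition \textup{(D)}.
\end{prop}

\begin{proof}
Let $\Omega$ be the module of K\"ahler differentials of $R$, and let $\Lambda\subset\Omega$ be generated by $dx_0,\ldots,dx_N$. Choose a nonzero $c\in\bC[V]$ with $cR\subset\bC[V]$ and $c\,\Omega\subset\Lambda$. Let $a$ be the maximum of $\ord_E(c)$ over the prime divisors $E\subset Y$. Take $j$ so large that $k=2^j$ satisfies $k-1>a^2$. We claim that
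\begin{equation}\label{eq:claim}
d\bigl((g^j)^*h\bigr)\in\Lambda_E\quad\text{for every }h\in R\text{ and every prime divisor }E,
\end{equation}
where the subscript denotes localization at the generic point of $E$. Let $E'=g^j(E)$, and let $e$ be the ramification index of $g^j$ along $E$.

Suppose that $e>a$. Let $u$ be a uniformizer at $E'$. The field $\bC(E')$ is finite over the subfield generated by the $x_l$. By the conormal sequence and Nakayama's lemma, $\Omega_{E'}$ is therefore generated by $du$ and the $dx_l$. The pullback of $dx_l$ lies in $\Lambda$. The pullback of $du$ vanishes along $E$ to order at least $e-1\geq a$, so it lies in $c\,\Omega_E\subset\Lambda_E$. This gives \eqref{eq:claim}.

Suppose that $e\leq a$, and write $\gamma=\gamma_i^{(j)}$. In $K[t]/(t^k)$ we have
\[
\gamma(c)\bigl(\gamma(h)-(g^j)^*h\bigr)^{k-1}
=(g^j)^*c\cdot D_i^{(j)}(h)^{k-1}\,t^{k-1}.
\]
The left side is an $R$-linear combination of the elements $\gamma(ch^l)$. These lie in $R[t]/(t^k)$ because $ch^l\in\bC[V]$. Hence
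\[
(k-1)\ord_E D_i^{(j)}(h)\geq-e\ord_{E'}(c)\geq-a^2>-(k-1).
\]
Thus $D_i^{(j)}(h)$ is regular along $E$, and \eqref{eq:claim} follows from \eqref{eq:chain}.

Finally let $E_1$ be any prime divisor, and let $E=g(E_1)$. By \eqref{eq:claim} we can write $d((g^j)^*h)=\sum_lb_l\,dx_l$ with $b_l\in\cO_{Y,E}$. Since $D_i^{(1)}$ is a derivation, \eqref{eq:chain} gives
\[
D_i^{(j+1)}(h)=\sum_l g^*b_l\,\frac{\partial F_l}{\partial x_i}\in\cO_{Y,E_1}.
\]
As $R$ is normal, $D_i^{(j+1)}(h)\in R$. Condition (D) holds with the morphism $g^{j+1}:Y\to Y$.
\end{proof}

\section{Cotangent bundles and quotient singularities}\label{sec:cotangent}

In this section $Y=\Spec R$ is any normal affine variety of dimension $n$ satisfying condition (D), with data $g:Y'\to Y$, $x_i$, $D_i$. We put $K=\bC(Y)$, $K'=\bC(Y')$ and $L=\bC(T^*Y_\reg)$. Since $L$ is purely transcendental over $K$, the ring $L'=L\otimes_KK'$ is a field, finite over $L$.

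\subsection{The Liouville form}
Let $h_1,\ldots,h_n\in R$ be a transcendence basis of $K$, and let $\xi_1,\ldots,\xi_n$ be the corresponding linear coordinates on the generic cotangent space. Thus $\theta=\sum_a\xi_a\,dh_a$. The derivation $D_i$ is an element of $\Der(K)\otimes_KK'$, so it defines the linear function
\[
\ell_i=\sum_aD_i(h_a)\,\xi_a\in L'.
\]
Equation \eqref{eq:D} becomes
\begin{equation}\label{eq:theta}
\theta=\sum_i\ell_i\,dx_i\quad\text{in }\Omega_{L'/\bC}.
\end{equation}

For an affine open subset $U\subset Y_\reg$ we have $D_i\in\Der(\cO(U))\otimes_{\cO(U)}\cO(g^{-1}U)$. Hence $\ell_i$ is integral over the normal ring $\cO(T^*U)$. The coefficients of its minimal polynomial over $L$ therefore belong to $\cT(Y)$. They are homogeneous, since the conjugates of $\ell_i$ are linear in $\xi$.

Let $B\subset\cT(Y)$ be the subalgebra generated by $R$, by $\Der(R)$, and by these coefficients for all $i$. It is graded and finitely generated, and its fraction field is $L$. All the $x_i$ and $\ell_i$ are integral over $B$.

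\begin{lem}\label{lem:theta}
Let $Z$ be a smooth variety with a birational morphism to $\Spec B$. Then $\theta$ is regular on $Z$. Moreover, $\theta$ pulls back to zero on every locally closed complex submanifold of $Z$ which is contained in a fiber of $Z\to Y$.
\end{lem}

\begin{proof}
Let $Z'$ be a resolution of the normalization of $Z$ in $L'$, and let $\tau:Z'\to Z$ be the induced proper surjection. The functions $x_i$ and $\ell_i$ are regular on $Z'$. By \eqref{eq:theta}, so is $\tau^*\theta$. In characteristic zero, a $1$-form with a pole along a prime divisor still has a pole after a finite cover. Hence $\theta$ is regular on $Z$.

Let $C\subset Z$ be a submanifold lying over one point of $Y$. The $x_i$ are integral over $R$, so they take finitely many values on $\tau^{-1}(C)$. By \eqref{eq:theta}, $\tau^*\theta$ pulls back to zero on every submanifold of $\tau^{-1}(C)$. Stratify $\tau^{-1}(C)$ by submanifolds. By Sard's theorem, almost every point of $C$ is the image of a point at which a stratum submerses onto $C$. Thus $\theta|_C=0$.
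\end{proof}

\subsection{A symplectic model}

\begin{prop}\label{prop:model}
There is a finitely generated normal graded algebra $A$ with $B\subset A\subset\cT(Y)$ such that $(M,\omega)$ is a symplectic variety, where $M=\Spec A$.
\end{prop}

\begin{proof}
Let $Z\to\Spec B$ be a resolution. By Lemma~\ref{lem:theta}, $\omega$ is regular on $Z$. Hence $\kappa=\omega^n$ is a nonzero element of $H^0(Z,K_Z)$. Let $Z^c$ be the canonical model of Theorem~\ref{thm:BCHM}, and let $M\subset Z^c$ be the affine open subset where $\kappa\neq0$. Its coordinate ring is
\[
A=\bigcup_{j\geq0}\kappa^{-j}H^0(Z,jK_Z)\subset L .
\]
This ring is finitely generated and normal, and it contains $B$.

Every prime divisor of $M$ comes from a prime divisor of $Z$, at whose generic point $\omega$ is regular and $\omega^n\neq0$. Thus $\omega$ is regular and nondegenerate in codimension one on $M$, hence on $M_\reg$. It extends to every resolution of $M$ by Lemma~\ref{lem:theta}.

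The morphism $T^*Y_\reg\to\Spec B$ lifts to $Z$ on a big open subset. So every section of $jK_Z$ is a regular pluricanonical form on $T^*Y_\reg$. Since $\kappa$ vanishes nowhere on $T^*Y_\reg$, we obtain $A\subset\cT(Y)$.

Finally, $A$ does not depend on the resolution $Z$. Scaling the cotangent fibers preserves $B$ and multiplies $\kappa$ by a constant. It therefore preserves $A$, and $A$ is graded.
\end{proof}

We have $A_0=R$ and $A_1=\Der(R)$. Let $\pi:M\to Y$ be the projection. The inclusions $R\oplus\Der(R)\subset A\subset\cT(Y)$ show that
\begin{equation}\label{eq:overreg}
\pi^{-1}(Y_\reg)=T^*Y_\reg .
\end{equation}

\subsection{Dimension of the fibers}

\begin{prop}\label{prop:fibers}
For every $y\in Y$ we have
\[
\dim\pi^{-1}(y)\leq n,\qquad \dim\bigl(\pi^{-1}(y)\cap\Sing M\bigr)<n.
\]
\end{prop}

\begin{proof}
Let $\Sigma$ be a leaf of $M$, of dimension $2k$, and let $C$ be an irreducible component of $\Sigma\cap\pi^{-1}(y)$. A leaf which meets $\Sing M$ has $k<n$. So it suffices to prove that $\dim C\leq k$.

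Let $z$ be a smooth point of $C$. By Theorem~\ref{thm:Kaledin}, there are $H_1,\ldots,H_{2k}\in A$ whose Hamiltonian vector fields $v_1,\ldots,v_{2k}$ give a basis of $T_z\Sigma$. The matrix $(\{H_a,H_b\}(z))$ is invertible. Let $\rho:\widetilde M\to M$ be the canonical resolution, let $\tilde v_a$ be the lift of $v_a$, and choose $\tilde z\in\rho^{-1}(z)$. Using local flows, define a holomorphic germ
\[
\sigma:(\bC^{2k},0)\to(\widetilde M,\tilde z),\qquad
\sigma(t)=\exp(t_1\tilde v_1)\circ\cdots\circ\exp(t_{2k}\tilde v_{2k})(\tilde z).
\]
The flows of the $v_a$ preserve $\Sigma$, so $\rho\circ\sigma$ is a biholomorphism onto the germ $(\Sigma,z)$. In particular $\sigma$ is an embedding.

With a suitable sign convention, $\omega(\tilde v_a,\tilde v_b)=\{H_a,H_b\}\circ\rho$ on a dense open subset of $\widetilde M$, hence everywhere. Therefore $\sigma^*\omega$ is nondegenerate at $0$. The submanifold $C'=(\rho\circ\sigma)^{-1}(C)$ is sent by $\sigma$ into the fiber of $\widetilde M\to Y$ over $y$. By Lemma~\ref{lem:theta}, $\sigma^*\theta$ vanishes on $C'$, and so does $\sigma^*\omega$. Thus $C'$ is isotropic, and $\dim C=\dim C'\leq k$.
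\end{proof}

\subsection{Reduction of the structure group}

\begin{lem}\label{lem:basechange}
Let $Y_1\to Y$ be a morphism of normal affine varieties which is \'etale on a big open subset of $Y_1$. Then $Y_1$ satisfies condition \textup{(D)}.
\end{lem}

\begin{proof}
Let $Y_1'$ be the normalization of a component of $Y_1\times_YY'$ which dominates $Y_1$. It is finite over $Y_1$. Each $D_i$ extends uniquely to a derivation $\bC(Y_1)\to\bC(Y_1')$. On the \'etale locus, $\Omega_{Y_1}$ is the pullback of $\Omega_Y$. So for $h\in\cO(Y_1)$ the function $D_i(h)$ is regular on a big open subset of $Y_1'$, hence on $Y_1'$. The two sides of \eqref{eq:D} define derivations of $\bC(Y_1)$ which agree on $\bC(Y)$. They are therefore equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:criterion}]
Fix $y\in Y$, with maximal ideal $\fm_y$.

\emph{Step 1: tensors without common zero.}
The graded algebra $A/\fm_yA$ has degree-zero part $\bC$. Its dimension is at most $n$ by Proposition~\ref{prop:fibers}. Take a homogeneous system of parameters and raise its members to suitable powers. We obtain $m\geq1$ and $H_1,\ldots,H_n\in A_m$ with no common zero in the fiber of $\Proj A\to Y$ over $y$. This morphism is proper, so the same is true over an affine neighborhood $Y_1$ of $y$. By \eqref{eq:overreg}, for every $u\in(Y_1)_\reg$ the $H_a$ restrict to $n$ forms of degree $m$ on $T_u^*Y$ whose only common zero is the origin.

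\emph{Step 2: trivializing the tangent bundle.}
Let $\cH$ be the set of $n$-tuples of forms of degree $m$ on $\bC^n$ with nonzero resultant. It is an affine variety, on which $\Gamma=\GL_n(\bC)$ acts by change of variables. A point of $\cH$ is a finite map $\bC^n\to\bC^n$. Its stabilizer embeds in the automorphism group of the corresponding finite field extension, so it is finite. All orbits thus have the same dimension, and are closed. Let $Q=\Spec\cO(\cH)^\Gamma$.

Let $P\to(Y_1)_\reg$ be the frame bundle, whose points are the linear isomorphisms $\varphi:\bC^n\to T_u^*Y$. The map
\[
P\to\cH,\qquad\varphi\mapsto(H_1\circ\varphi,\ldots,H_n\circ\varphi)
\]
is equivariant. It induces a morphism $(Y_1)_\reg\to Q$. Since $Q$ is affine and $Y_1$ is normal, this morphism extends to $Y_1$.

Apply Theorem~\ref{thm:Luna} at a point of $\cH$ lying over the image of $y$. This gives a finite group $G$ and a slice $\cS$. Let $Y_2$ be a connected component of $Y_1\times_Q(\cS/G)$ containing a point over $y$. It is an affine \'etale neighborhood of $y$. The pullback of $P$ to $(Y_2)_\reg$ maps equivariantly to
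\[
\cH\times_Q(\cS/G)\simeq\Gamma\times^G\cS,
\]
and hence to $\Gamma/G$. The inverse image of the base point of $\Gamma/G$ is a principal $G$-subbundle. Let $U_3$ be one of its connected components. Then $U_3\to(Y_2)_\reg$ is a finite \'etale Galois covering, and the tangent bundle of $U_3$ is trivial.

\emph{Step 3: smoothness.}
Let $Y_3=\Spec R_3$ be the normalization of $Y_2$ in $\bC(U_3)$. Then $Y_2$ is the quotient of $Y_3$ by the Galois group, and $U_3$ is a big open subset of $Y_3$. It follows that $\Der(R_3)$ is free, and that $\cT(Y_3)$ is a polynomial ring in $n$ variables over $R_3$.

By Lemma~\ref{lem:basechange}, Propositions~\ref{prop:model} and~\ref{prop:fibers} apply to $Y_3$. The algebra they provide contains $R_3$ and $\Der(R_3)$, so it is all of $\cT(Y_3)$. The symplectic model of $Y_3$ is therefore $Y_3\times\bC^n$. The fiber over a singular point of $Y_3$ would be an $n$-dimensional subset of its singular locus. This is excluded by Proposition~\ref{prop:fibers}. Hence $Y_3$ is smooth.
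\end{proof}

\section{The structure of algebraic cores}\label{sec:structure}

Let $W$ be transversely superattracting, of dimension $r\geq1$, with normalization $X$. Let $Y=\Spec R$ be the normalized cone, as in Section~\ref{sec:derivations}. The ring $R$ is nonnegatively graded, with $R_0=\bC$ and $\Proj R=X$. We denote the vertex by $o$. The map $Y\setminus\{o\}\to X$ is a principal $\bC^*$-bundle.

\subsection{The cone}

\begin{prop}\label{prop:cone}
There are weights $w$, a $w$-admissible finite group $G$, an integer $e\geq1$ and a morphism $q:\bC^{r+1}\to Y$ which identifies $Y$ with $\bC^{r+1}/G$. The map $q$ is \'etale over $Y_\reg$ and satisfies $q(t\cdot z)=t^e\cdot q(z)$. In particular $X\simeq\bP(w)/G$.
\end{prop}

\begin{proof}
The sets $Y_\epsilon=\{\sum|x_i|^2<\epsilon^2\}$ form a basis of neighborhoods of $o$. By Proposition~\ref{prop:D} and Theorem~\ref{main:criterion}, for small $\epsilon$ there is a finite holomorphic map from a connected complex manifold onto $Y_\epsilon$ which is unramified over $Y_\epsilon\cap Y_\reg$. Radial scaling shows that $Y_\epsilon\cap Y_\reg\subset Y_\reg$ is a homotopy equivalence. So the covering extends to a finite connected covering of $Y_\reg$, which is algebraic by the Riemann existence theorem. Let $q:\widetilde Y\to Y$ be the normalization of $Y$ in this covering. A finite normal cover is determined by its restriction over the regular locus. Hence $\widetilde Y$ is smooth along $q^{-1}(o)$.

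Put $U=q^{-1}(Y_\reg)$ and $e=(\deg q)!$. The $e$-th power of any loop in $Y_\reg$ lifts to a loop in $U$. The map $(t,z)\mapsto t^e\cdot q(z)$ therefore lifts to a morphism $\bC^*\times U\to U$ which is the identity for $t=1$. By uniqueness of lifts this is an action, and it commutes with the deck transformations. It extends to $\widetilde Y$ by normality.

The graded domain $\cO(\widetilde Y)$ is integral over $R$. So it is nonnegatively graded, with degree-zero part $\bC$. It is regular at its irrelevant ideal $\mathfrak n$. Hence it is a polynomial ring, freely generated by any homogeneous basis of a graded complement of $\mathfrak n^2$ in $\mathfrak n$. In particular $\widetilde Y\simeq\bC^{r+1}$.

The big open subset $U$ is now simply connected, so $U\to Y_\reg$ is the universal covering. Let $G$ be its deck group. Then $Y=\widetilde Y/G$. Choose the complement of $\mathfrak n^2$ to be $G$-stable, and let $w$ list the degrees of a homogeneous basis. In these coordinates $G$ is linear and $w$-admissible. Taking $\Proj$ gives $X\simeq\bP(w)/G$.
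\end{proof}

\begin{prop}\label{prop:consequences}
Let $X=\bP(w)/G$, with $G$ a $w$-admissible finite group. There is a finite surjective morphism $\phi:\bP^r\to X$. The variety $X$ is $\bQ$-factorial and Fano, has quotient singularities, and satisfies $H^*(X,\bQ)\simeq H^*(\bP^r,\bQ)$. If it is smooth, then $X\simeq\bP^r$.
\end{prop}

\begin{proof}
We obtain $\phi$ by composing $[u_0:\cdots:u_r]\mapsto[u_0^{w_0}:\cdots:u_r^{w_r}]$ with the quotient map. The variety $X$ is the quotient of $\bC^{r+1}\setminus\{0\}$ by a proper action of $\bC^*\times G$ with finite stabilizers. So it has quotient singularities, and is $\bQ$-factorial. The formula $K_{\bP^r}=\phi^*K_X+\operatorname{Ram}\phi$ shows that $-K_X$ is ample. The ring $H^*(\bP(w),\bQ)\simeq H^*(\bP^r,\bQ)$ is generated by an ample class, which $G$ fixes. This gives the cohomology of $X$. The last assertion is Lazarsfeld's theorem that a smooth finite image of $\bP^r$ is $\bP^r$ \cite[Thm.~4.1]{Lazarsfeld}.
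\end{proof}

\subsection{Lifting the dynamics}

\begin{prop}\label{prop:lift}
Let $F$ be an endomorphism of degree $d$ with $F(W)=W$, and let $g:Y\to Y$ be induced by a homogeneous lift of $F$. There is a finite polynomial map $\tilde g:\bC^{r+1}\to\bC^{r+1}$ with
\[
q\circ\tilde g=g\circ q,\qquad\tilde g(t\cdot z)=t^d\cdot\tilde g(z).
\]
If $W$ is a core of a PCF map $f$ and $F$ is an iterate of $f$, then the critical values of all iterates of $\tilde g$ lie in one hypersurface.
\end{prop}

\begin{proof}
The morphism $g\circ q$ is finite. So $(g\circ q)^{-1}(Y_\reg)$ is a big open subset of $\bC^{r+1}$, and is simply connected. On this subset $g\circ q$ lifts through the covering $q$. The lift extends to a polynomial map $\tilde g$, which is finite because $g\circ q$ is. The maps $\tilde g(t\cdot z)$ and $t^d\cdot\tilde g(z)$ both lift $t^{ed}\cdot g(q(z))$, and they agree for $t=1$. Hence they are equal.

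In the PCF case, let $\Delta\subset Y$ be the cone, vertex included, over the subset given by Theorem~\ref{thm:SZ}(2). It contains $\Sing Y$. On the fibers of $Y\setminus\{o\}\to X$, the map $g$ is a power map. So every $g^j$ is \'etale over $Y\setminus\Delta$. Suppose that $\tilde g^j(z)\notin q^{-1}(\Delta)$. Then $g^j$ is \'etale at $q(z)$, and $Y$ is smooth at $q(z)$ and at $g^j(q(z))$. Thus $q$ is \'etale at $z$ and at $\tilde g^j(z)$. It follows that $\tilde g^j$ is \'etale at $z$. All critical values therefore lie in the proper algebraic subset $q^{-1}(\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:core}]
By Theorem~\ref{thm:SZ}(1), the core $W$ is transversely superattracting for an iterate of $f$. Parts (i), (ii) and (iii) follow from Propositions~\ref{prop:cone}, \ref{prop:lift} and~\ref{prop:consequences}, respectively.
\end{proof}

\section{Which quotients occur}\label{sec:examples}

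The implication (a)$\Rightarrow$(b) of Theorem~\ref{main:converse} is Proposition~\ref{prop:cone}. The two constructions below prove the rest of that theorem.

\subsection{Example: arbitrary finite groups}

\begin{prop}
Let $X=\bP(w)/G$ be embedded in a projective space $\bP^N$. Then $X$ is transversely superattracting for some endomorphism of $\bP^N$.
\end{prop}

\begin{proof}
Let $I$ be the homogeneous ideal of $X$. The morphism $\phi:\bP^r\to X$ of Proposition~\ref{prop:consequences} is given by forms $\phi_0,\ldots,\phi_N$ of some degree $a$ without common zero. Choose linear forms $\lambda_0,\ldots,\lambda_r$ with no common zero on $X$. Choose $b\geq2$ so that the forms of degree $ab$ in $I^2$ have no common zero outside $X$. For such forms $Q_0,\ldots,Q_N$, set
\[
F_i=\phi_i(\lambda_0^b,\ldots,\lambda_r^b)+Q_i,\qquad 0\leq i\leq N.
\]
The $F_i$ have no common zero on $X$, and they induce a finite surjective map $X\to X$. At a point outside $X$, their simultaneous vanishing imposes $N+1$ independent conditions on $(Q_i)$. For general $(Q_i)$ they therefore define an endomorphism $F$ of $\bP^N$. For $P\in I$ we have $P\circ\phi=0$, so $P\circ F\in I^2$.
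\end{proof}

\subsection{Example: abelian groups and PCF maps}

\begin{prop}
If $G$ is abelian, then $X=\bP(w)/G$ is isomorphic to the algebraic core of a fixed point of a PCF endomorphism.
\end{prop}

\begin{proof}
We may assume that $G$ is diagonal. Then $\bC[z_0,\ldots,z_r]^G$ is spanned by monomials. For a sufficiently divisible $e\geq2$, the invariant monomials of weighted degree $e$ embed $X$ in a projective space $\bP^N$, and they include the $x_i=z_i^{e/w_i}$. Call the others $y_1,\ldots,y_s$, and use the same letters for the coordinates of $\bP^N$. On $X$ we have $y_j^e=\mu_j(x)$, where $\mu_j$ is a monomial of degree $e$. Define
\[
f[x:y]=\bigl[x_0^{2e}:\cdots:x_r^{2e}:y_1^e(2\mu_1-y_1^e):\cdots:y_s^e(2\mu_s-y_s^e)\bigr].
\]
These forms have no common zero. Up to a constant, their Jacobian determinant is
\[
\prod_ix_i^{2e-1}\prod_jy_j^{e-1}(\mu_j-y_j^e).
\]
Each of the hypersurfaces $\{x_i=0\}$, $\{y_j=0\}$ and $\{y_j^e=\mu_j\}$ is mapped into itself. Hence $f$ is PCF.

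The point $p=[1:\cdots:1]\in X$ is fixed. The functions $x_i/x_0-1$, for $i\geq1$, and $u_j=y_j^e/\mu_j-1$ are local coordinates at $p$. The germ $(X,p)$ has dimension $r$ and lies in $\{u=0\}$, so it equals $\{u=0\}$. We have
\[
(x_i/x_0)\circ f=(x_i/x_0)^{2e},\qquad u_j\circ f=(1-u_j^2)^e-1.
\]
So $p$ has exactly $r$ nonzero multipliers, and its core $W$ has dimension $r$. Some iterate $f^m$ induces an automorphism of the smooth germ $(W,p)$. This automorphism preserves the vanishing order of $u_j|_W$. By the formula above, it also multiplies that order by $2^m$. Hence $u_j|_W=0$ for all $j$, and $W=X$.
\end{proof}

\begin{rem}
The quotients in this proposition are toric, hence rational. The core of \cite[\S7.2]{SZ} is not stably rational, so Theorem~\ref{main:core} presents its normalization as $\bP(w)/G$ with $G$ nonabelian.
\end{rem}

\end{document}
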